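# A short proof of the correspondence between type theories with and without contexts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the correspondence of Haselwarter and Bauer between finitary type theories and context-free type theories. One substitution lemma serves both calculi. The translation into context-free form is a function on raw syntax that wraps every term in a conversion, and a single induction verifies it. The original side conditions on assumption sets need a correction: with them, both halves of the correspondence are false. We prove both halves under the condition that a rule may add assumptions but never lose them.

## 1. Introduction

We present a short proof of the correspondence between finitary type theories and their context-free counterparts, due to Haselwarter and Bauer [HB]. In a context-free theory, variables are annotated with their types, conversions are marked in terms, and equations carry *assumption sets* listing the variables used to derive them. The correspondence consists of two theorems. The first [HB, Theorem 6.5] erases the marks and moves the annotations into a context. The second [HB, Theorem 6.10] reconstructs them.

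The original proof develops the meta-theory of each calculus separately. It then reads conversions off a derivation, modifying terms whenever two translations of a type disagree. Two observations remove most of this work. First, the calculi have nearly the same rules for types and terms, so one substitution lemma covers both. Second, we need not find out where conversions belong. We put one around every term and let it record every variable in scope, after which the term can be retyped without being changed. This translation is defined relative to an environment, so instantiating a translated rule just changes the environment. We need neither presuppositivity nor a theorem about context-free instantiation.

**The two theorems cannot be proved exactly as printed, because both are false.** In [HB] an instance of a rule may lose an assumption, which makes erasure unsound. On the other hand, the structural rules may not add an assumption, which leaves some standard theories with no adequate context-free version at all. We therefore replace the side conditions on assumption sets by one condition: the assumptions of the premises are among those of the conclusion. The syntax and the rules are otherwise unchanged.

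With this correction we prove the first theorem for all finitary theories, and the second for all standard theories and all well-typed labelings. As in the original proof, the context-free theory in the second theorem is one that we construct. We show that it cannot be chosen arbitrarily.

### Contributions

Sections 2 and 3 recall the two calculi and state the correction. Section 4 contains the meta-theory, which consists of two lemmas and a corollary. Section 5 proves the two translation theorems (Theorems 5.2 and 5.4), shows that the translation of a judgement does not depend on its derivation (Corollary 5.9), and gives the counterexamples. The three longer inductions are in the appendix. We use no result of [HB]. All numbers and comments refer to its version of December 2021.

## 2. Finitary type theories

We recall the definitions of [HB] in lighter notation. The prefix "tt" refers to the calculus of this section, and "cf" to that of the next.

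### 2.1. Raw syntax

A *type* or *term* is an application $S(e_1,\dots,e_n)$ of a symbol to arguments, or an application $M(t_1,\dots,t_n)$ of a metavariable to terms. Free variables $a,b$ and bound variables $x,y$ are also terms. An *argument* is a type, a term or the dummy $\star$, under zero or more abstractions $\{x\}$. Arities and scopes are always respected, and names of bound variables are immaterial.

A *boundary* $\mathcal B$ has the form $\{x_1{:}A_1\}\cdots\{x_n{:}A_n\}\,\mathfrak b$, where $\mathfrak b$ is one of

$$\Box\ \mathsf{type},\qquad \Box:A,\qquad A\equiv B\ \mathsf{by}\ \Box,\qquad s\equiv t:A\ \mathsf{by}\ \Box .$$

The first two forms give the *object* boundaries. A *judgement* $\mathcal B\langle e\rangle$ is obtained by filling $\Box$ with an argument $e$, its *head*. The head of an equation is $\star$, which we omit. For an object boundary, $\mathcal B\langle e\equiv f\rangle$ denotes the equation between $e$ and $f$ under the same abstractions.

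A *context* $\Delta=\Theta;\Gamma$ lists metavariables $M$ with boundaries $\Delta(M)$, followed by variables $a$ with types $\Delta(a)$. Each entry mentions only earlier ones. An *instantiation* sending $M$ to $\{\vec x\}e$ recursively replaces $M(\vec t)$ by $e[\vec t/\vec x]$, which we abbreviate to $e[\vec t]$.

### 2.2. Rules and type theories

**Definition 2.1.** A *rule*

$$M_1{:}\mathcal B_1,\dots,M_n{:}\mathcal B_n\Longrightarrow\mathfrak b\langle h\rangle$$

consists of a context of metavariables, its *premises*, and a non-abstracted judgement over it. It is an *object rule* if $\mathfrak b$ is an object boundary. It is a *symbol rule* if $h=S(\widehat M_1,\dots,\widehat M_n)$. Here $\widehat M$ is $\{\vec x\}M(\vec x)$ if the boundary of $M$ is an object boundary, and $\{\vec x\}\star$ otherwise. A *theory* is a family of rules, called its *specific rules*.

A list of arguments $I=(I_1,\dots,I_n)$ acts on a part $X$ of a rule by instantiating each $M_i$ with $I_i$, giving $IX$. A metavariable $M$ with boundary $\{\vec x{:}\vec A\}\,\mathfrak b$ behaves like a rule with $\mathcal B_i=(\Box:A_i)$ and $h=M(\vec x)$, on which $I$ acts by substituting $I_i$ for $x_i$. A *former* is a specific rule or a metavariable of the context.

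Derivability is generated by the following closure rules, in which an unchanged context is omitted. There is a rule Form for every former, and a rule Cong for every object former.

$$\frac{}{a:\Delta(a)}\ \text{Var}\qquad\quad \frac{\Delta\vdash A\ \mathsf{type}\qquad \Delta,a{:}A\vdash\mathcal J[a/x]}{\Delta\vdash\{x{:}A\}\,\mathcal J}\ \text{Abstr}\qquad\quad \frac{(I\mathcal B_i)\langle I_i\rangle\ \ (\text{all } i)\qquad I\mathfrak b}{I(\mathfrak b\langle h\rangle)}\ \text{Form}$$

$$\frac{\begin{array}{c}(I\mathcal B_i)\langle I_i\rangle\ \ (\text{all } i)\qquad (J\mathcal B_i)\langle J_i\rangle\ \ (\text{all } i)\\ (I\mathcal B_i)\langle I_i\equiv J_i\rangle\ \ (\text{object }\mathcal B_i)\qquad IB\equiv JB\ \ (\text{if }\mathfrak b=(\Box:B))\end{array}}{(I\mathfrak b)\langle Ih\equiv Jh\rangle}\ \text{Cong}$$

$$\frac{t:A\qquad A\equiv B}{t:B}\ \text{Conv}\qquad\quad \frac{s\equiv t:A\qquad A\equiv B}{s\equiv t:B}\ \text{ConvEq}$$

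There are also the usual rules Refl, Sym and Trans for non-abstracted equations. A non-abstracted boundary is derived from its constituent judgements. For example, $s\equiv t:A\ \mathsf{by}\ \Box$ is derived from $A\ \mathsf{type}$, $s:A$ and $t:A$. Abstracted boundaries are derived by Abstr.

**Definition 2.2.** A context is *well-formed* if each of its boundaries and types is derivable over the preceding entries. A theory is *finitary* if its rules have a well-founded order such that, using only earlier rules, the premises of each rule are well-formed and its boundary $\mathfrak b$ is derivable over them. A finitary theory is *standard* if its object rules are symbol rules, exactly one for each symbol.

## 3. Context-free finitary type theories

### 3.1. Raw syntax

The cf-syntax differs from the tt-syntax in three ways.

- Free variables $a^A$ and metavariables $M^{\mathcal B}$ are annotated. Annotations are part of the name and lie outside the scope of all binders. An annotation $\mathcal B$ has no free variables.
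- The dummy is replaced by *assumption sets* $\alpha$, which are finite sets of variables and metavariables.
- There are *conversion terms* $\kappa(t,\alpha)$.

The *assumptions* $\mathsf{asm}(X)$ are the free variables, metavariables and unabstracted bound variables of $X$, including those in annotations and sets. We identify a set $\alpha$ with $\mathsf{asm}(\alpha)$. Filling an equation boundary with $h$ gives the equation $\mathsf{by}\ \mathsf{asm}(h)$.

Substitution and instantiation act on a set by replacing an element with the assumptions of its value. We have $\mathsf{asm}(e[s/x])=\mathsf{asm}(e)[s/x]$, so substitution for bound variables obeys the usual laws.

The *erasure* $\lfloor X\rfloor$ deletes conversions and turns sets into $\star$, leaving names intact. It commutes with substitution and instantiation. We write $X\sim Y$ when $\lfloor X\rfloor=\lfloor Y\rfloor$.

### 3.2. Context-free rules and type theories

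In a cf-rule each $M_i$ is annotated with $\mathcal B_i$ and must be an assumption of the conclusion. For an equation boundary, $\widehat M$ is $\{\vec x\}\,\mathsf{asm}(M(\vec x))$.

**Definition 3.1.** The cf closure rules are those of Section 2.2 without contexts, modified as follows.

- Var concludes $a^A:A$. Abstr uses a variable $a^A\notin\mathsf{asm}(\mathcal J)$.
- Refl concludes $\mathfrak b\langle e\equiv f\rangle$, by the empty set, from $\mathfrak b\langle e\rangle$ and $\mathfrak b\langle f\rangle$ with $e\sim f$. Sym keeps the set of its premise. In Trans the two middle expressions need only be related by $\sim$.
- In Cong, each $J_i$ in the third group of premises may be replaced by any $J_i'\sim J_i$. For a term former the last premise becomes $v:IB$ with $v\sim Jh$, and $v$ replaces $Jh$ in the conclusion.
- Conv concludes $\kappa(t,\beta):B$. ConvEq concludes $\kappa(s,\gamma)\equiv\kappa(t,\delta):B$ by the set of its first premise, where $\gamma$ and $\delta$ must be allowed in Conv for $s$ and $t$ respectively.

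The set in Conv and the sets of the conclusions of Trans and Cong are constrained only by the *recording condition*, which applies to every rule except Abstr:

> **(R)** Every assumption of a premise is an assumption of the conclusion.

Finitary and standard cf-theories are defined as in Definition 2.2.

This differs from [HB] in two places. There, Trans, Cong and the conversion rules require the two collections of assumptions to be *equal*. Also, no condition is put on Form, although the proof of [HB, Theorem 6.5] takes (R) to hold for it. In fact (R) is automatic for the remaining structural rules, for metavariables and for symbol rules. So a derivation of [HB] is one of ours whenever its instances of the other specific rules satisfy (R).

A *cf-context* is a finite set $\Delta$ of annotated variables and metavariables with $\mathsf{asm}(\Delta)=\Delta$. We write $\Delta(v)$ for the annotation of $v$, and $\Delta\vdash\mathcal J$ when $\mathcal J$ is derivable and $\mathsf{asm}(\mathcal J)\subseteq\Delta$. By (R), the premises of a rule lie in any context containing its conclusion, extended in Abstr by the abstracted variable. Unless we say otherwise, **every new assumption set is taken to be the current context**, so that (R) holds.

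**Lemma 3.2 (Adjustment).** *The following hold for non-abstracted judgements in a cf-context $\Delta$.*

1. *A derivable equation is also derivable by the set $\Delta$.*
2. *A side of a derivable equation may be replaced by any derivable type, or derivable term of the same type, with the same erasure.*
3. *If $A\sim A'$ are derivable types, then $t:A$ gives $\kappa(t,\Delta):A'$, and $s\equiv t:A$ gives $\kappa(s,\Delta)\equiv\kappa(t,\Delta):A'$.*

*Proof.* For (1), Sym and Trans turn $e\equiv f$ into $e\equiv e$ by $\Delta$, and Trans applies once more. For (2) use Refl and Trans. For (3) use Refl and the conversion rules. ∎

In view of (1), we usually omit the set of an equation.

## 4. Meta-theorems

We treat both calculi at once. In the tt-calculus, read $\kappa(t,\alpha)$ as $t$ and $\sim$ as equality, and ignore all conditions on assumptions. We write:

- $\mathcal B\langle e\approx f\rangle$ if $\mathcal B\langle e\equiv f'\rangle$ is derivable for some $f'\sim f$;
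- $A\simeq B$ if $A=B$ or $A\equiv B$ is derivable.

**Definition 4.1.** Let $\Delta'$ contain the metavariable entries of $\Delta$. A *substitution* $\sigma$ from $\Delta$ to $\Delta'$ assigns to each variable $a$ of $\Delta$ a term $\sigma a$ such that

$$\Delta'\vdash\sigma a:\sigma\Delta(a)\qquad\text{and}\qquad \mathsf{asm}(\sigma\Delta(a))\subseteq\mathsf{asm}(\sigma a).$$

Substitutions $\sigma,\tau$ are *equal* if $\sigma a\approx\tau a:\sigma\Delta(a)$ and $\sigma\Delta(a)\simeq\tau\Delta(a)$ for all $a$.

The inclusion gives, by induction on $e$ and its annotations,

$$\mathsf{asm}(\sigma e)=\sigma\,\mathsf{asm}(e).\tag{4.1}$$

Hence $\sigma$ commutes, also on assumption sets, with substitution for bound variables and with instantiation of rules.

**Lemma 4.2 (Substitution).** *Let $\sigma,\tau$ be substitutions from $\Delta$ to $\Delta'$.*

1. *If $\Delta\vdash\mathcal J$ then $\Delta'\vdash\sigma\mathcal J$, and likewise for boundaries.*
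2. *If $\sigma,\tau$ are equal and $\Delta\vdash\mathcal B\langle e\rangle$ is an object judgement, then $(\sigma\mathcal B)\langle\sigma e\approx\tau e\rangle$ in $\Delta'$. If $\mathcal B=(\Box:A)$, then also $\sigma A\simeq\tau A$.*

*Proof.* See Appendix A.1. ∎

For a derivable type $A$, the two parts and Lemma 3.2(2) give $\sigma A\equiv\tau A$. Weakening and renaming are special cases of (1). Since only Abstr concludes an abstracted judgement or boundary, we may therefore invert Abstr with any fresh variable.

Say that terms $\vec s$ *fit* $\{\vec x{:}\vec A\}$ if $s_j:A_j[\vec s]$ is derivable and $\mathsf{asm}(A_j[\vec s])\subseteq\mathsf{asm}(s_j)$ for each $j$.

**Corollary 4.3.** *Let $\Delta\vdash\{\vec x{:}\vec A\}\,X$, where $X$ is a judgement or a boundary. Then the following hold in $\Delta$.*

1. *If $s_1,\dots,s_{j-1}$ fit, then $A_j[\vec s]$ is a derivable type. If all of $\vec s$ fit, then $X[\vec s]$ is derivable.*
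2. *Suppose $\vec s$ and $\vec t$ fit, and $s_j\approx t_j:A_j[\vec s]$ for all $j$. If $X=\mathfrak b\langle e\rangle$ is an object judgement, then $\mathfrak b[\vec s]\langle e[\vec s]\approx e[\vec t]\rangle$. If $\mathfrak b=(\Box:B)$, then also $B[\vec s]\simeq B[\vec t]$.*
3. *In the tt-calculus, the hypothesis of (2) that $\vec t$ fits follows from the others if $t_j:A_j[\vec s]$ for all $j$.*

*Proof.* Invert Abstr with fresh variables $\vec a$. Then $A_j[\vec a]$ is a type over $\Delta_j=\Delta,a_1,\dots,a_{j-1}$, and $X[\vec a]$ is derivable over $\Delta,\vec a$. Let $\sigma$ and $\tau$ fix $\Delta$ and send $\vec a$ to $\vec s$ and $\vec t$. Part (1) is Lemma 4.2(1).

On $\Delta_1$ the maps $\sigma,\tau$ are equal substitutions, by Refl. If they are so on $\Delta_j$, then Lemma 4.2(2) gives $A_j[\vec s]\equiv A_j[\vec t]$. Hence they are so on $\Delta_{j+1}$, where in case (3) we first convert $t_j$. This proves (3), and Lemma 4.2(2) now gives (2). ∎

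**Lemma 4.4 (Instantiation).** *In the tt-calculus, Lemma 4.2 also holds when $\sigma$ and $\tau$ instantiate the metavariables of $\Delta$, which then need not occur in $\Delta'$. Here we require $\Delta'\vdash(\sigma\Delta(M))\langle\sigma M\rangle$ for all $M$, and likewise for $\tau$. In part (2) we also require $\Delta'\vdash(\sigma\Delta(M))\langle\sigma M\equiv\tau M\rangle$ whenever $\Delta(M)$ is an object boundary.*

*Proof.* See Appendix A.1. ∎

## 5. A correspondence between theories with and without contexts

### 5.1. Translation from cf-theories to tt-theories

**Definition 5.1.** A tt-context is *suitable* for a cf-judgement or cf-boundary $X$ if it declares every assumption of $X$ with the erasure of its annotation. The tt-theory $\lfloor T\rfloor$ is obtained by erasing the rules of a cf-theory $T$.

**Theorem 5.2.** *Let $T$ be a finitary cf-theory.*

1. *The theory $\lfloor T\rfloor$ is finitary, and it is standard if $T$ is.*
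2. *If $T$ derives $\mathcal J$, then $\lfloor T\rfloor$ derives $\Theta;\Gamma\vdash\lfloor\mathcal J\rfloor$ for every well-formed context $\Theta;\Gamma$ suitable for $\mathcal J$.*
3. *The same holds for boundaries.*

*Proof.* We first prove (2) and (3) for any cf-theory such that $\lfloor T\rfloor$ derives the conclusion boundary of each of its rules over the premises. Of the context we assume only that it is suitable and that $\Theta$ is well-formed. We proceed by induction on the derivation.

*Case Abstr:* By weakening, we may restrict $\Gamma$ to the assumptions of the conclusion. The abstracted variable $a^A$ is then fresh, and $\Gamma,a^A{:}\lfloor A\rfloor$ is suitable for the second premise. Apply the induction hypotheses and Abstr.

*All other cases:* By (R) the context is suitable for the premises, so their erasures are derivable. These give the erased conclusion by the tt-rule of the same name, with one exception. In Cong for a term former we must supply the premise $\lfloor IB\rfloor\equiv\lfloor JB\rfloor$. For a specific rule, $\lfloor B\rfloor$ is a type over its premises, and Lemma 4.4 applies. For a metavariable, $\lfloor\{\vec x{:}\vec A\}\,B\ \mathsf{type}\rfloor$ is derivable because $\Theta$ is well-formed, and Corollary 4.3(2) applies.

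Now (1) follows by induction on the order of the rules. By the induction hypothesis, the rules preceding a given one form a theory to which the above argument applies. Apply (3) in turn to $\mathcal B_1,\dots,\mathcal B_n,\mathfrak b$, each over the erased premises before it. Finally, symbol rules erase to symbol rules. ∎

### 5.2. Translation from tt-theories to cf-theories

**Definition 5.3.** A *labeling* of a tt-context assigns an annotation to each entry. A cf-expression is *eligible* for a tt-expression $X$ if all its assumptions are labeled entries, and its erasure is $X$ with the names so labeled. The labeling is *eligible* if each annotation is eligible for the corresponding declaration, and *well-typed* if each annotation is derivable.

A cf-rule is eligible for a tt-rule if its premises give an eligible labeling under which its conclusion is eligible. For theories, eligibility is defined rule by rule.

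**Theorem 5.4.** *Let $T$ be a standard tt-theory.*

1. *There is a standard cf-theory $T'$, eligible for $T$, for which the following hold.*
2. *Every well-formed $\Theta$ has a well-typed eligible labeling $\theta$.*
3. *Every such $\theta$ extends to a well-typed eligible labeling of any well-formed $\Theta;\Gamma$.*
4. *For every such labeling, if $T$ derives $\Theta;\Gamma\vdash\mathcal B$, then $T'$ derives a boundary eligible for $\mathcal B$.*
5. *For every such labeling, if $T$ derives $\Theta;\Gamma\vdash\mathcal J$, then $T'$ derives a judgement eligible for $\mathcal J$.*

Until the proof of the theorem we assume only that $T$ is finitary and that its object rules are symbol rules.

**Definition 5.5.** An *environment* $\rho$ for a tt-context assigns a cf-term to each variable, and a cf-argument of matching arity to each metavariable. Let $|\rho|$ be the set of all assumptions of its values. Put $w(t)=\kappa(t,|\rho|)$ for terms and $w(A)=A$ for types, and define

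$$\begin{aligned}
[\![a]\!]_\rho&=w(\rho a), & [\![S(\vec e)]\!]_\rho&=w\big(S([\![\vec e]\!]_\rho)\big),\\
[\![\star]\!]_\rho&=|\rho|, & [\![M(\vec t)]\!]_\rho&=w\big(e[\,[\![\vec t]\!]_\rho\,]\big)\quad\text{where }\rho M=\{\vec x\}e,\\
[\![\{x\}e]\!]_\rho&=\{x\}[\![e]\!]_{\rho,\,x\mapsto x}.
\end{aligned}$$

The clause for variables also applies to bound ones. Boundaries and judgements are translated componentwise.

A labeling has a *generic environment* $\lambda$, which sends $a$ to its labeled version and $M$ to the labeled $\widehat M$. Structural induction on $e$ gives three properties.

- **(T1)** $\mathsf{asm}([\![e]\!]_\rho)\subseteq|\rho|$ and $\lfloor[\![e]\!]_\rho\rfloor=\lfloor\rho\rfloor e$, where $\lfloor\rho\rfloor$ replaces variables and metavariables by their erased values.
- **(T2)** $[\![e]\!]_{\rho,\,x\mapsto x}[b/x]=[\![e[a/x]]\!]_{\rho,\,a\mapsto b}$, for fresh $a$ and any annotated variable $b$.
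- **(T3)** If $\lambda$ is generic for a context of metavariables and $I$ instantiates exactly these, then $I[\![e]\!]_\lambda=[\![e]\!]_I$.

For the sets in (T2) and (T3), note that each set introduced by the translation consists of the assumptions of the environment and the bound variables in scope.

We define $T'$ rule by rule. Given $M_1{:}\mathcal B_1,\dots,M_n{:}\mathcal B_n\Longrightarrow\mathfrak b\langle h\rangle$, label $M_i$ with $\mathcal B_i'=[\![\mathcal B_i]\!]_{\lambda_i}$, where $\lambda_i$ is generic for the premises already labeled. The conclusion is $\mathfrak b'\langle h'\rangle$, where $\mathfrak b'=[\![\mathfrak b]\!]_{\lambda_{n+1}}$. The head $h'$ is $S(\widehat M_1,\dots,\widehat M_n)$ for a symbol rule, and the set of all the $M_i$ for an equation. In either case every instance of the rule satisfies (R).

**Definition 5.6.** Fix an environment $\rho$ for $\Delta$.

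- A *lift* of a tt-boundary or tt-type $X$ is a cf-boundary or cf-type with erasure $\lfloor\rho\rfloor X$ that $T'$ derives in $|\rho|$.
- The environment is *derivable* if for each entry $v$ of $\Delta$, the judgement $\mathcal B'\langle\rho v\rangle$ is derivable for some lift $\mathcal B'$ of its boundary. The boundary of a variable $a$ is $\Box:\Delta(a)$.
- A non-abstracted judgement $\mathfrak b\langle e\rangle$ is *valid* if $\mathfrak b'\langle[\![e]\!]_\rho\rangle$ is derivable for some lift $\mathfrak b'$ of $\mathfrak b$.
- A judgement $\{x{:}A\}\,\mathcal J$ is *valid* if $A$ has a lift and, for every lift $A'$ and fresh $a$ and $b^{A'}$, the judgement $\mathcal J[a/x]$ is valid under $\rho,a\mapsto b^{A'}$.

The purpose of wrapping is the following fact, in which $\Omega$ is a cf-context:

$$\text{if }\ \Omega\vdash\kappa(t,\Omega):A\ \text{ and }\ \Omega\vdash A\equiv B,\ \text{ then }\ \Omega\vdash\kappa(t,\Omega):B.\tag{5.1}$$

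Indeed, all object rules are symbol rules, so the first judgement comes by Conv from some $t:C$ and $C\equiv A$. Apply Trans and then Conv.

**Lemma 5.7.** *Fix an environment $\rho$.*

1. *If $\mathcal B\langle e\rangle$ is valid, then $\mathcal B$ has a lift, and $\mathcal B'\langle[\![e]\!]_\rho\rangle$ is derivable for every lift $\mathcal B'$.*
2. *If $\mathcal B\langle e\equiv f\rangle$ is valid, and $\mathcal B'\langle[\![e]\!]_\rho\rangle$ is derivable for a lift $\mathcal B'$ of $\mathcal B$, then $\mathcal B'\langle[\![e]\!]_\rho\approx[\![f]\!]_\rho\rangle$.*

*Proof.* We use induction on the number of abstractions. Suppose there are none. Part (1) is trivial for types, follows from Refl and (5.1) for terms, and follows from Lemma 3.2 for equations. Part (2) also follows from Lemma 3.2.

Suppose $\mathcal B=\{x{:}A\}\,\mathcal C$. To obtain a lift, choose a lift $A'$ of $A$, lift $\mathcal C[a/x]$ under $\rho,a\mapsto b^{A'}$, and abstract $b^{A'}$. Conversely, any lift $\{x{:}A'\}\,\mathcal C'$ inverts to a lift $A'$ of $A$ and a lift $\mathcal C'[b^{A'}/x]$ of $\mathcal C[a/x]$. Apply the induction hypothesis to the latter, and conclude by (T2) and Abstr. ∎

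**Lemma 5.8.** *Let $\rho$ be a derivable environment for $\Delta$. If $T$ derives $\Delta\vdash\mathcal J$, then $\mathcal J$ is valid. If $T$ derives $\Delta\vdash\mathcal B$, then $T'$ derives $[\![\mathcal B]\!]_\rho$.*

*Proof.* See Appendix A.2. ∎

*Proof of Theorem 5.4.* The generic environment $\lambda$ of a well-typed eligible labeling is derivable. For a variable, use Var. For a metavariable, invert the abstractions of its annotation, apply Form to the fresh variables, and abstract them again. By (T1), translations under $\lambda$ are eligible, and lifts are eligible by definition.

For (2) and (3), label the entries from left to right, each with the translation of its declaration under the generic environment built so far. These annotations are derivable by Lemma 5.8. Part (4) is Lemma 5.8, and (5) follows from it by Lemma 5.7(1).

For (1), apply the arguments for (2) and (4) to the theory of the rules preceding a given rule. They show that its boundaries $\mathcal B_i'$ and $\mathfrak b'$ are derivable from the preceding rules of $T'$. So $T'$ is finitary. By construction it is eligible, and it has one symbol rule for each symbol and no other object rules. ∎

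**Corollary 5.9.** *Let $T$ be standard, let $\Delta$ be well-formed, and let $\lambda$ be the generic environment of a well-typed eligible labeling of $\Delta$. Then $T$ derives $\Delta\vdash\mathcal J$ if and only if $T'$ derives $[\![\mathcal J]\!]_\lambda$.*

*Proof.* Up to names, $\lfloor T'\rfloor$ is $T$ and $\Delta$ is suitable for every eligible expression. So "if" is Theorem 5.2. Conversely, let $\mathcal J=\mathcal B\langle e\rangle$ be derivable. Then $\mathcal B$ has a lift, so it is derivable in $T$ by Theorem 5.2. Thus $[\![\mathcal B]\!]_\lambda$ is a lift by Lemma 5.8, and Lemma 5.7(1) applies. ∎

### 5.3. Counterexamples to the original statements

The counterexamples have a common cause: instantiation can discard the arguments of a metavariable, and with them their assumptions.

To refute tt-judgements we use truth values. Call a type *false* if it is the constant $E$, and *true* otherwise. Call $t:A$ true if $A$ is, and $A\equiv B$ true if its sides have the same value. Call all other non-abstracted judgements and boundaries true, and read $\{x{:}A\}$ as an implication. The structural rules preserve truth in any context whose entries assert true judgements. So do the specific rules below, because the only one with a possibly false conclusion has a premise of type $E$.

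**Example 5.10 (Assumptions must not be lost).** Take type constants $E$ and $N$, a constant $c:N$, and the cf-rule

$$\frac{\{x{:}E\}\,F(x)\ \mathsf{type}\qquad u:E}{F(u)\equiv N\ \mathsf{by}\ \emptyset}.$$

This is a standard cf-theory in the sense of [HB]. There, the instance $F\mapsto\{x\}E$, $u\mapsto a^E$ derives $E\equiv N\ \mathsf{by}\ \emptyset$. The empty context is suitable for this judgement, but its erasure is false and hence not derivable. So [HB, Theorem 6.5(2)] fails.

**Example 5.11 (Adding assumptions must be allowed).** Take the standard tt-theory with a type constant $E$, a type $P(e)$ for $e:E$, and the symbol rule

$$\frac{A\ \mathsf{type}\qquad u:E\qquad p:\big(\{x{:}E\}\,A\equiv E\big)\qquad t:A}{S(A,u,\{x\}\star,t):P(t)}.$$

The rule is finitary, since $p$ applied to $u$ gives $A\equiv E$. The theory derives

$$a{:}E,\ b{:}E\vdash S(E,a,\{x\}\star,b):P(b).$$

Suppose some eligible standard cf-theory in the sense of [HB] derives an eligible judgement. This theory has only symbol rules, so all its derivations satisfy (R). Its rule for $S$ concludes at a type $P(t^*)$, where $t^*$ is $t$ under conversions and $t^*:E$ is derivable. One of these conversions lists $u$. Otherwise Theorem 5.2 would give the false judgement $t:E$ over the true entries $A,p,t$.

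The supposed derivation contains an instance $I$ of the rule for $S$ whose values at $u$ and $t$ erase to $a^E$ and $b^E$. Its boundary premise requires $It^*:E$, and $It^*$ has both variables as assumptions.

By (R), however, the derivation contains no metavariables. With the exact side conditions of [HB], induction on Refl, Sym, Trans and Cong then shows that every type equation with $E$ as a side is $E\equiv E\ \mathsf{by}\ \emptyset$. So conversions into $E$ add no assumptions. A term of type $E$ is therefore a variable under conversions, with exactly one assumption. This is a contradiction, so [HB, Theorem 6.10] fails for every choice of cf-theory.

**Example 5.12 (The cf-theory must be chosen).** Extend Example 5.10 with a type $P(A,t)$ for $t:A$, and with the rule

$$\frac{\{x{:}E\}\,F(x)\ \mathsf{type}\qquad u:E}{S(\{x\}F(x),u):P\big(F(u),\kappa(c,\emptyset)\big)}.$$

The result is a standard cf-theory, eligible for its erasure. The erasure derives $a{:}E\vdash S(\{x\}E,a):P(E,c)$. Deriving an eligible cf-judgement would require $\kappa(c,\emptyset):E$. By Theorem 5.2, this gives the false judgement $c:E$ in the empty context. So Theorem 5.4 does not hold for an arbitrary eligible standard $T'$.

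## 6. Related and future work

**Finitary and context-free type theories.** The two calculi, erasure, suitability, eligibility and the form of the two theorems are due to Haselwarter and Bauer [HB]. They build on general type theories [BHL] and on the context-free pure type systems of Geuvers, Krebbers, McKinna and Wiedijk [GKMW]. They also mention the inclusion (R) before strengthening it to an equality. The rule-by-rule erasure in Theorem 5.2 is theirs, and Lemma 5.7 plays the part of their boundary conversion lemma.

**Substitution.** Lemmas 4.2 and 4.4 follow the familiar method of simultaneous substitutions and their functionality; compare [HP, BHL]. Carrying $\sigma A\simeq\tau A$ through the induction makes it unnecessary to assume well-formed contexts. It also replaces the induction on metavariable contexts and the auxiliary lemmas that lead to [HB, Theorem 3.17].

**Explicit conversions.** Lifting derivations to a calculus with marked conversions was studied by van Doorn, Geuvers and Wiedijk [DGW]. The freedom to choose the translation of a type appears in the work of Winterhalter, Sozeau and Tabareau [WST]. Quantifying over environments is the usual pattern of a fundamental lemma, going back to Tait [T]. Coquand and Sterbac [CS] relate other explicit and implicit presentations using injectivity of type formers, which is unavailable for arbitrary theories.

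**Further questions.** It would be useful to characterize the eligible cf-theories for which Theorem 5.4 holds. The applications in [HB, Section 6.3] use that theorem for an arbitrary standard cf-theory, and we do not recover them. We have not examined whether the counterexamples affect the Andromeda 2 proof assistant, which is based on [HB].

## Appendix A. Proofs of statements

### A.1. Proofs of the meta-theorems

**Proof of Lemma 4.2.** Both parts are inductions on the derivation, for all contexts and substitutions. In the cf-case of Abstr we first restrict $\Delta$ to the assumptions of the conclusion, so that the abstracted variable $a$ is fresh.

*Part (1).*

*Case Var:* This is the hypothesis on $\sigma$.

*Case Abstr:* By induction $\sigma A$ is a type. Take a fresh $b$ of type $\sigma A$, extend $\sigma$ by $a\mapsto b$, apply the induction hypothesis to the second premise, and abstract $b$.

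The extension is a substitution by weakening, which is trivial in the cf-calculus. In the tt-calculus, weakening follows from the special case of (1) in which each $\sigma a$ is a variable declared with type $\sigma\Delta(a)$. That property passes to the extension directly, so the special case can be proved first.

*All other cases:* The substitution carries an instance of the rule to another instance. Indeed, it commutes with the operations in the rule, preserves $\sim$, and preserves the side conditions by (4.1).

*Part (2).* Four rules conclude object judgements.

*Case Var:* This is the equality of $\sigma$ and $\tau$.

*Case Abstr:* By induction $\sigma A\equiv\tau A$. Take a fresh $b$ of type $\sigma A$. Extend $\sigma$ by $a\mapsto b$ and $\tau$ by $a\mapsto\kappa(b,\Delta')$, which has type $\tau A$. The extensions are equal, by Refl and $b\sim\kappa(b,\Delta')$. Apply the induction hypothesis to the second premise and abstract $b$.

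*Case Form:* Let the former be applied to $I$. We use Cong for $\sigma I$ and $\tau I$. Part (1) gives its first two groups of premises, and the induction hypotheses give the third.

If $\mathfrak b=(\Box:B)$, then the boundary premise has a subderivation of $IB\ \mathsf{type}$, so $\sigma(IB)\equiv\tau(IB)$ by induction. This is the claim about types, and it is also the last premise of the tt-rule Cong. For the cf-rule, obtain $v$ by converting $\tau(Ih):\tau(IB)$ back along this equation.

*Case Conv:* The premises are $t:A$ and $A\equiv B$. Part (1) and the induction hypothesis give

$$\sigma B\equiv\sigma A\simeq\tau A\equiv\tau B\qquad\text{and}\qquad\sigma t\approx\tau t:\sigma A.$$

The first chain is the claim about types. Apply ConvEq to the second statement along $\sigma A\equiv\sigma B$. In the cf-calculus, where the conclusion is $\kappa(t,\beta):B$, use the set $\sigma\beta$ on the left. It is allowed by part (1). ∎

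**Proof of Lemma 4.4.** We repeat both inductions. Only the cases in which the former is a metavariable $M$ change. Let $\Delta(M)=\{\vec x{:}\vec A\}\,\mathfrak b$ and $\sigma M=\{\vec x\}e$, so that $\{\vec x{:}\sigma\vec A\}\,(\sigma\mathfrak b)\langle e\rangle$ is derivable.

*Part (1).* Apply Corollary 4.3 to this judgement and the induction hypotheses, using its part (1) for Form and its part (2) for Cong.

*Part (2).* Let Form conclude with the head $M(\vec t)$. Put $\vec s=\sigma\vec t$, $\vec u=\tau\vec t$ and $\tau M=\{\vec x\}f$. By part (1), $\vec s$ fits $\{\vec x{:}\sigma\vec A\}$ and $u_j:(\tau A_j)[\vec u]$. By induction,

$$s_j\equiv u_j:(\sigma A_j)[\vec s]\qquad\text{and}\qquad(\sigma A_j)[\vec s]\simeq(\tau A_j)[\vec u].$$

So $u_j:(\sigma A_j)[\vec s]$, and $\vec u$ fits $\{\vec x{:}\sigma\vec A\}$ by Corollary 4.3(3).

Now Corollary 4.3(2) gives $e[\vec s]\equiv e[\vec u]$. Corollary 4.3(1), applied to the equation between $\sigma M$ and $\tau M$, gives $e[\vec u]\equiv f[\vec u]$. If $\mathfrak b=(\Box:B)$, these equations hold at the types $(\sigma B)[\vec s]\simeq(\sigma B)[\vec u]$, and we convert the second one. Conclude by Trans. The claim about types comes from the boundary premise, as before. ∎

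### A.2. Proof of the translation lemma

**Proof of Lemma 5.8.** Call a specific rule *good* if $T'$ derives $[\![X]\!]_I$ whenever $X$ is one of its boundaries $\mathcal B_1,\dots,\mathcal B_n,\mathfrak b$ and $I$ is a derivable environment for the premises preceding $X$.

It suffices to prove the lemma for derivations that use only good rules. Indeed, the boundaries of a rule are derived from earlier rules, so every rule is then good by well-founded induction. We proceed by induction on such a derivation, for all $\rho$, and write $\Omega=|\rho|$.

*Case Var:* We have $\rho a:A'$ for a lift $A'$, so $\kappa(\rho a,\Omega):A'$ by Lemma 3.2(3).

*Case Abstr:* By the first premise, $[\![A]\!]_\rho$ is a lift of $A$. For any lift $A'$, the environment $\rho,a\mapsto b^{A'}$ is derivable, so the induction hypothesis applies to the second premise. For a judgement, this is the definition of validity. For a boundary, take $A'=[\![A]\!]_\rho$ and use (T2) and Abstr.

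*Cases of non-abstracted boundaries:* By induction, the translations of the constituent types are lifts. By Lemma 5.7(1), the translations of the constituent terms have these types.

*Case Form:* Let the former be applied to $K$, and put $I_i=[\![K_i]\!]_\rho$. We associate with the former cf-data $\mathcal B_i'$, $\mathfrak b'$ and $h'$.

- For a specific rule, these are the parts of its translation in $T'$.
- For a metavariable $M$, write $\rho M=\{\vec x\}h'$, take a lift $\{\vec x{:}\vec A'\}\,\mathfrak b'$ that $\rho M$ fills derivably, and put $\mathcal B_i'=(\Box:A_i')$.

By (T1), $I\mathcal B_i'$ lies in $\Omega$ and erases to $\lfloor\rho\rfloor(K\mathcal B_i)$. We show by induction on $i$ that $I\mathcal B_i'$ and $(I\mathcal B_i')\langle I_i\rangle$ are derivable.

For a specific rule, the earlier steps and (T1) say that $I_{<i}=(I_1,\dots,I_{i-1})$ is a derivable environment for the preceding premises. By (T3) we have $I\mathcal B_i'=[\![\mathcal B_i]\!]_{I_{<i}}$, which is derivable because the rule is good. For a metavariable, the terms $I_{<i}$ fit, since each has assumptions $\Omega$, and Corollary 4.3(1) applies.

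In either case $I\mathcal B_i'$ is a lift of $K\mathcal B_i$. The $i$-th premise is valid, so Lemma 5.7(1) gives $(I\mathcal B_i')\langle I_i\rangle$.

The same argument shows that $I\mathfrak b'$ is a lift of $K\mathfrak b$. Hence $I(\mathfrak b'\langle h'\rangle)$ is derivable, by Form for a specific rule and by Corollary 4.3(1) for a metavariable. For an equation, conclude by Lemma 3.2(1). For an object judgement we have $[\![Kh]\!]_\rho=w(Ih')$, and Lemma 3.2(3) supplies the conversion if the head is a term.

*Case Cong:* The previous case did not use the boundary premise, so it applies to each of the first two groups of premises. We obtain translated lists $I$ and $J$ such that the premises and conclusions of Form are derivable for both (for a metavariable, the instances of $\mathfrak b'$ and $\mathfrak b'\langle h'\rangle$). By Lemma 5.7(2), the third group gives $(I\mathcal B_i')\langle I_i\approx J_i\rangle$ for each object boundary $\mathcal B_i$.

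For a type former put $v=Jh'$. If $\mathfrak b'=(\Box:B')$, the last premise and Lemma 5.7(1) give $IB'\equiv JB'$, and we put $v=\kappa(Jh',\Omega)$, which has type $IB'$. Then

$$(I\mathfrak b')\langle Ih'\equiv v\rangle$$

is derivable, by Cong for a specific rule, and by Corollary 4.3(2) and Lemma 3.2(2) for a metavariable. Both sides fill $I\mathfrak b'$ derivably, so the boundary of this equation is a lift.

*Case Conv:* The second premise gives a derivable equation $A'\equiv B'$ between lifts. By Lemma 5.7(1) we have $[\![t]\!]_\rho:A'$, and (5.1) gives $[\![t]\!]_\rho:B'$.

*Cases Refl, Sym, Trans and ConvEq:* Each premise gives a derivable cf-judgement with a derivable boundary. For Trans on terms, convert the second equation and its sides to the type of the first by Lemma 3.2(3). For ConvEq, make the left side of the type equation agree with the type of the term equation by Lemma 3.2(2). Now apply the cf-rule of the same name and Lemma 3.2(1). The constituents of the resulting boundary are derivable, in the case of ConvEq by Conv, so that boundary is a lift. ∎
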